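\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]

\newcommand{\Div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\vol}{\mathop{\mathrm{vol}}\nolimits}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\FV}{\mathcal{FV}}
\newcommand{\mucl}{\mu_{\mathrm{cl}}}

\begin{document}

\title{A direct proof of quasi-invariance and integration by parts
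for cluster point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The law $\mucl$ of a cluster point process in a Riemannian manifold
$X$, with arbitrary centres and independent regular clusters, is
known to be quasi-invariant under $\Diff_0(X)$ and to obey an
integration-by-parts formula. Bogachev and Daletskii proved this by
developing analysis for an auxiliary measure on a larger
configuration space and projecting the results. We give a short
direct proof, in which all but finitely many clusters are frozen and
ordinary calculus is applied to the rest. It yields the same
Radon--Nikodym density and the same logarithmic derivative under
weaker hypotheses. In particular, quasi-invariance requires only
positive cluster densities and local finiteness of the process.

\medskip\noindent
\textit{MSC\,2020:} Primary 60G55; Secondary 31C25, 46G12, 58J65
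\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

Analysis on the \textit{configuration space} $\varGamma_X$ over a
Riemannian manifold $X$ starts from a probability measure, and
depends on how that measure responds when the points are moved.
Quasi-invariance under the group $\Diff_0(X)$ of compactly supported
diffeomorphisms gives unitary representations of this group
\cite{VGG}. Its infinitesimal counterpart, an integration-by-parts
(IBP) formula, gives a Dirichlet form and hence an equilibrium
diffusion. The basic examples are Poisson and Gibbs measures
\cite{AKR1,AKR2,MR}.

In a \textit{cluster point process}, each point of a hidden process
of centres is replaced by a random cluster \cite{DVJ}. Such processes
were brought into the theory by Bogachev and Daletskii. For Poisson
centres \cite{BD1} and Gibbs centres \cite{BD2} in $\RR^d$, they
realised the cluster measure $\mucl$ as the image of a Poisson or
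Gibbs measure on a larger configuration space. In \cite[Theorems 4.5,
4.10 and 4.12]{BD3} they established both properties for arbitrary
centres on a manifold. That proof, the only one we know in this
generality, has four stages. A skew-product measure $\hat\mu$ is
built on configurations in $X\times\bigsqcup_n X^n$ and is shown, by
Laplace functionals, to project onto $\mucl$. Moment bounds relative
to a reference measure are carried from the centres to $\hat\mu$.
Diffeomorphisms, vector fields and test functions are lifted, and
both properties are proved for $\hat\mu$. Finally, they are brought
down by an operator between duals of $L^\infty$ spaces, which has to
be shown to preserve $L^1$.

The present paper derives the same theorems straight from the
definition of the process, by \textit{freezing all but finitely many
clusters}. For quasi-invariance, consider the event that no cluster
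after the $n$th meets the support of the diffeomorphism. It does not
involve the first $n$ clusters, so on this event the theorem is the
classical change-of-variables formula. These events exhaust the
probability space as soon as the process is locally finite. For the
IBP formula, a single cluster is left free. We thus need no calculus
on a second configuration space, no Laplace functionals, no moment
classes and no dual spaces. The reference measure also disappears,
and quasi-invariance holds with no moment assumption at all.

The formulae that we prove are those of \cite{BD3}. The use of
conditional independence and of the one-cluster identities
\eqref{eq:one-QI} and \eqref{eq:one-IBP} also comes from that paper;
in particular, integrating by parts cluster by cluster is the core of
\cite[Theorem 4.9]{BD3}. Our contribution is to show that these
ingredients suffice, once they are localised by the events above and
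by a cut-off that the vector field does not see. Labelling the points
in order to study quasi-invariance goes back to \cite{VGG}; see also
\cite{GMS}. For fixed centres, the product formula for the density is
an elementary instance of Kakutani's theorem \cite{Ka}, which we do
not use.

Section \ref{sec:2} defines the process. Section \ref{sec:3} contains
the theorems and their proofs, together with the closability of the
Dirichlet form, and Section \ref{sec:4} gives an example. The
Appendix checks that our statements contain those of \cite{BD3}. No
result of that paper is used in the proofs.

\section{Configuration spaces and cluster measures}\label{sec:2}

\subsection{General setup}

Let $X$ be a smooth second countable Riemannian manifold of positive
dimension, without boundary. It need not be complete. Let
$\varGamma_X$ be the set of counting measures $\gamma$ on $X$ that
are finite on compact sets, with the $\sigma$-algebra generated by
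the maps $\gamma\mapsto\gamma(B)$, $B$ Borel. Sums over $y\in\gamma$
respect multiplicities, and
$\langle\phi,\gamma\rangle:=\sum_{y\in\gamma}\phi(y)$.

A \textit{cluster} is a vector $\bar y=(y_j)$ in
$\frakX:=\bigsqcup_{n=0}^\infty X^n$, and its configuration is
$\pp(\bar y):=\sum_j\delta_{y_j}$. The cluster \textit{meets} a set
$K$ if some $y_j$ lies in $K$. We write $\rd\bar y$ for the measure
on $\frakX$ that is the Riemannian volume on each $X^n$, with unit
mass on the one-point space $X^0$.

\subsection{Cluster point processes}

Let $\xi_1,\xi_2,\dots$ be random points of $X$, the
\textit{centres}, with an arbitrary joint law. This covers every
locally finite point process in $X$, since such a process is almost
surely (a.s.)\ the sum of the Dirac masses at a finite or infinite
sequence of random points \cite[Corollary 6.5]{LP}. A finite sequence
is padded with dummy centres carrying empty clusters; these
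contribute $1$ to the products and $0$ to the sums below.

Let $(\eta_x)_{x\in X}$ be a probability kernel from $X$ to $\frakX$.
Given the centres, choose independent clusters $Y_i$ with laws
$\eta_{\xi_i}$. The \textit{cluster point process} is
\[
\Xi:=\sum_i\pp(Y_i),
\]
and the \textit{cluster measure} $\mucl$ is its law. Two conditions
are assumed throughout.

\begin{condition}\label{c:lf}
$\Xi(K)<\infty$ a.s.\ for every compact $K\subset X$; that is,
$\mucl$ is a measure on $\varGamma_X$.
\end{condition}

\begin{condition}\label{c:ac}
$\eta_x(\rd\bar y)=h_x(\bar y)\,\rd\bar y$ for every $x\in X$.
\end{condition}

We take the densities, and later their gradients, to be finite and
jointly measurable in $(x,\bar y)$.

\begin{remark}
Given the centres and the cluster sizes, any two points of $\Xi$ have
a joint density. Hence $\Xi$ a.s.\ has no multiple points, and all
our results may be read on the space of simple configurations.
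\end{remark}

For a finite set $I\subset\NN$, \textit{freezing outside $I$} means
conditioning on all the centres and on the clusters $Y_i$,
$i\notin I$. By the definition of the process,
\begin{equation}\label{eq:freeze}
\text{after freezing outside $I$, the family $(Y_i)_{i\in I}$ has law }
\textstyle\bigotimes_{i\in I}\eta_{\xi_i}.
\end{equation}
For an integrable random variable $G$, the conditional expectation
$\EE[G\mid\Xi=\gamma]$ is the element of $L^1(\mucl)$ such that, for
all bounded measurable $F$,
\begin{equation}\label{eq:cond}
\EE[F(\Xi)\,G]=\int_{\varGamma_X}F(\gamma)\,
\EE[G\mid\Xi=\gamma]\;\mucl(\rd\gamma).
\end{equation}

\section{Quasi-invariance and integration by parts}\label{sec:3}

\subsection{Quasi-invariance}\label{sec:3.1}

A diffeomorphism $\varphi\in\Diff_0(X)$ acts on clusters by
$\bar\varphi(\bar y):=(\varphi(y_j))$ and on configurations by
$\varphi(\gamma):=\sum_{y\in\gamma}\delta_{\varphi(y)}$. Suppose that
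$h_x>0$ almost everywhere (a.e.), and choose a version that is
positive everywhere. With $J$ denoting the absolute value of the
Jacobian determinant, set
\begin{equation}\label{eq:rho}
\rho^\varphi_x(\bar y):=
\frac{h_x(\bar\varphi^{-1}(\bar y))}{h_x(\bar y)}
\prod_j J_{\varphi^{-1}}(y_j).
\end{equation}
Then $\rho_x^\varphi(\bar y)=1$ unless $\bar y$ meets $\supp\varphi$.
The change-of-variables formula on each $X^n$ says that, for
measurable $f\ge0$,
\begin{equation}\label{eq:one-QI}
\int_{\frakX}f\circ\bar\varphi\;\rd\eta_x
=\int_{\frakX}f\,\rho^\varphi_x\;\rd\eta_x .
\end{equation}

\begin{theorem}\label{th:QI}
Suppose that $h_x>0$ a.e.\ for every $x\in X$. Then for every
$\varphi\in\Diff_0(X)$ the measure $\mucl\circ\varphi^{-1}$ is
equivalent to $\mucl$, and
\begin{equation}\label{eq:RN}
\frac{\rd(\mucl\circ\varphi^{-1})}{\rd\mucl}(\gamma)
=\EE\Bigl[\,\prod_i\rho^\varphi_{\xi_i}(Y_i)\Bigm|\Xi=\gamma\Bigr].
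\end{equation}
The product has mean $1$, and a.s.\ only finitely many of its factors
differ from $1$.
\end{theorem}

\begin{proof}
Denote the product by $R$. Let $A_n$ be the event that no $Y_i$ with
$i>n$ meets $\supp\varphi$. By Condition \ref{c:lf}, these events
increase to an event of probability one. On $A_n$, with
$\zeta_n:=\sum_{i>n}\pp(Y_i)$, we have
\[
\varphi(\Xi)=\zeta_n+\sum_{i\le n}\pp(\bar\varphi(Y_i)),\qquad
R=\prod_{i\le n}\rho^\varphi_{\xi_i}(Y_i).
\]
Freezing outside $\{1,\dots,n\}$ fixes both $\mathbf 1_{A_n}$ and
$\zeta_n$. By \eqref{eq:freeze} we may then apply \eqref{eq:one-QI}
to each of $Y_1,\dots,Y_n$ in turn. For every measurable $F\ge0$ this
gives
\[
\EE\bigl[F(\varphi(\Xi))\,\mathbf 1_{A_n}\bigr]
=\EE\bigl[F(\Xi)\,R\,\mathbf 1_{A_n}\bigr].
\]
By monotone convergence, $\EE F(\varphi(\Xi))=\EE[F(\Xi)R]$. Taking
$F=1$ shows that $\EE R=1$, and then \eqref{eq:cond} gives
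\eqref{eq:RN}. The measures are equivalent because $R>0$ a.s.
\end{proof}

\subsection{Differentiable functions}\label{sec:3.2}

We use the standard test functions of \cite{AKR1}. The algebra $\FC$
consists of the functions
\[
F(\gamma)=g(\langle\phi_1,\gamma\rangle,\dots,
\langle\phi_k,\gamma\rangle),\qquad
g\in C_b^\infty(\RR^k),\quad \phi_l\in C_0^\infty(X).
\]
The gradient of $F$ with respect to the position of a point
$y\in\gamma$ is
\[
\nabla_yF(\gamma)=\sum_{l=1}^k
\partial_lg(\langle\phi_1,\gamma\rangle,\dots,
\langle\phi_k,\gamma\rangle)\,\nabla\phi_l(y),
\]
which is bounded uniformly in $y$ and $\gamma$. Let $\Vect_0(X)$ be
the space of smooth compactly supported vector fields on $X$, and let
$\FV$ consist of the fields $V(\gamma)_y=\sum_lG_l(\gamma)\,v_l(y)$,
where the sum is finite, $G_l\in\FC$ and $v_l\in\Vect_0(X)$. Set
\[
\nabla_VF(\gamma):=\sum_{y\in\gamma}\nabla_yF(\gamma)\cdot V(\gamma)_y,
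\]
and write $\nabla_vF$ when $V(\gamma)_y=v(y)$. Note that
$\nabla F:=(\nabla_yF)$ itself belongs to $\FV$.

\subsection{Integration-by-parts formulae}\label{sec:3.3}

The densities are now allowed to vanish, but they must be weakly
differentiable. Put
$b_{x,j}(\bar y):=\nabla_{y_j}h_x(\bar y)/h_x(\bar y)$, with
$b_{x,j}:=0$ where $h_x=0$, and
\[
M_K(x,\bar y):=\sum_{j:\;y_j\in K}\bigl(1+|b_{x,j}(\bar y)|\bigr).
\]

\begin{condition}\label{c:ibp}
Each $h_x$ belongs to $W^{1,1}_{\mathrm{loc}}(X^n)$ for every
$n\ge1$, and for every compact $K\subset X$
\begin{equation}\label{eq:int}
\EE\sum_iM_K(\xi_i,Y_i)<\infty .
\end{equation}
\end{condition}

In particular, $\EE\,\Xi(K)<\infty$. For $v\in\Vect_0(X)$, let
$\bar v(\bar y):=(v(y_j))$ be the diagonal vector field on $\frakX$,
and set
\[
\beta_x^v(\bar y):=\sum_j\bigl(b_{x,j}(\bar y)\cdot v(y_j)
+\Div v(y_j)\bigr).
\]
The weak gradient of $h_x$ vanishes a.e.\ on $\{h_x=0\}$
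\cite[Lemma 7.7]{GT}, so $\nabla_{y_j}h_x=b_{x,j}h_x$ a.e. Hence the
definition of the weak gradient, tested against the field $f\bar v$,
reads
\begin{equation}\label{eq:one-IBP}
\int_{\frakX}\nabla_{\bar v}f\;\rd\eta_x
=-\int_{\frakX}f\,\beta^v_x\;\rd\eta_x,\qquad f\in C_0^\infty(\frakX).
\end{equation}

\begin{theorem}\label{th:IBP}
Under Condition \textup{\ref{c:ibp}}, for all $F\in\FC$ and
$v\in\Vect_0(X)$,
\begin{equation}\label{eq:IBP}
\int_{\varGamma_X}\nabla_vF\;\rd\mucl
=-\int_{\varGamma_X}F\,B^v\;\rd\mucl,
\end{equation}
where the logarithmic derivative $B^v\in L^1(\mucl)$ is given by
\begin{equation}\label{eq:B}
B^v(\gamma):=\EE\Bigl[\,\sum_i\beta^v_{\xi_i}(Y_i)\Bigm|\Xi=\gamma\Bigr].
\end{equation}
\end{theorem}

\begin{proof}
Let $K:=\supp v$, $\beta_i:=\beta^v_{\xi_i}(Y_i)$ and
$D_i:=\sum_{y\in\pp(Y_i)}\nabla_yF(\Xi)\cdot v(y)$, so that
$\nabla_vF(\Xi)=\sum_iD_i$. We have
$|D_i|+|\beta_i|\le C\,M_K(\xi_i,Y_i)$, with $C$ depending only on
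$F$ and $v$. By \eqref{eq:int}, the series $\sum_iD_i$ and
$\sum_i\beta_i$ converge absolutely in $L^1$. In view of
\eqref{eq:cond}, it is enough to show for each $i$ that
\begin{equation}\label{eq:each}
\EE D_i=-\EE[F(\Xi)\,\beta_i].
\end{equation}
Freezing outside $\{i\}$ fixes $\zeta:=\sum_{k\ne i}\pp(Y_k)$. The
function $f(\bar y):=F(\zeta+\pp(\bar y))$ is smooth on $\frakX$, and
$F(\Xi)=f(Y_i)$, $D_i=\nabla_{\bar v}f(Y_i)$. So \eqref{eq:each} is
just \eqref{eq:one-IBP}, except that $f$ lacks compact support.

To remedy this, choose $\chi_m\in C_0^\infty(X)$ with
$0\le\chi_m\le1$, equal to $1$ near $K$ and tending to $1$ pointwise.
Put $c_m(\bar y):=\prod_j\chi_m(y_j)$ if $\bar y$ has at most $m$
coordinates, and $c_m(\bar y):=0$ otherwise. Then
$c_m\in C_0^\infty(\frakX)$, and $\nabla_{\bar v}c_m\equiv0$ because
$v\cdot\nabla\chi_m\equiv0$. Applying \eqref{eq:freeze} and
\eqref{eq:one-IBP} to $c_mf$, we get
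$\EE[c_m(Y_i)D_i]=-\EE[c_m(Y_i)F(\Xi)\beta_i]$. Dominated convergence
as $m\to\infty$ gives \eqref{eq:each}.
\end{proof}

For $V=\sum_lG_lv_l\in\FV$, set
$B^V:=\sum_l(G_lB^{v_l}+\nabla_{v_l}G_l)\in L^1(\mucl)$.

\begin{theorem}\label{th:IBP2}
Under Condition \textup{\ref{c:ibp}}, for all $F_1,F_2\in\FC$ and
$V\in\FV$,
\[
\int_{\varGamma_X}F_2\,\nabla_VF_1\;\rd\mucl
=-\int_{\varGamma_X}F_1\,\nabla_VF_2\;\rd\mucl
-\int_{\varGamma_X}F_1F_2\,B^V\;\rd\mucl .
\]
\end{theorem}

\begin{proof}
Apply \eqref{eq:IBP} to $F=F_1F_2G_l$ and $v=v_l$, use the Leibniz
rule, and sum over $l$.
\end{proof}

\begin{remark}\label{rm:general}
Densities served only to supply the one-cluster identities. The proof
of Theorem \ref{th:QI} works for any kernel satisfying
\eqref{eq:one-QI} with a positive $\rho_x^\varphi$ equal to $1$ on
clusters that do not meet $\supp\varphi$. The proof of Theorem
\ref{th:IBP} works for any kernel satisfying \eqref{eq:one-IBP},
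provided that $\Xi(\supp v)+\sum_i|\beta^v_{\xi_i}(Y_i)|$ is
integrable.
\end{remark}

\subsection{The Dirichlet form}\label{sec:3.4}

Let $\mathcal H$ be the Hilbert space of vector fields on
$\varGamma_X$ with squared norm
$\int\sum_{y\in\gamma}|V(\gamma)_y|^2\,\mucl(\rd\gamma)$. Under
Condition \ref{c:ibp} it contains $\FV$, so we can define
$\mathcal E(F_1,F_2):=(\nabla F_1,\nabla F_2)_{\mathcal H}$ on $\FC$.
The next statement follows by the usual duality argument (cf.\
\cite[Proposition 5.1]{AKR2}), with a standard truncation that makes
$B^V\in L^1$ sufficient. For general point processes in $\RR^d$,
closability under first-order integrability is obtained by another
method in \cite{Os}.

\begin{corollary}\label{cor:closable}
Under Condition \textup{\ref{c:ibp}}, the form $(\mathcal E,\FC)$ is
well defined and closable in $L^2(\mucl)$, and
$\mathcal E(F_1,F_2)=-\int F_1\,B^{\nabla F_2}\,\rd\mucl$.
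\end{corollary}

\begin{proof}
By Theorem \ref{th:IBP2},
$(\nabla F,V)_{\mathcal H}=-\int FB^V\,\rd\mucl$ for $F\in\FC$ and
$V\in\FV$. This gives the formula, and shows that $\mathcal E$
depends only on $\mucl$-classes. Suppose that $F_n\to0$ in
$L^2(\mucl)$ and $\nabla F_n\to W$ in $\mathcal H$; we must show that
$W=0$. Passing to a subsequence, assume that $F_n\to0$ a.e. Then
$\sin F_n\in\FC$ and $\nabla\sin F_n=\cos F_n\,\nabla F_n\to W$ in
$\mathcal H$. By dominated convergence,
\[
(W,V)_{\mathcal H}=-\lim_{n\to\infty}\int_{\varGamma_X}
\sin F_n\;B^V\,\rd\mucl=0,\qquad V\in\FV .
\]
Taking $V=\nabla F_k$ and letting $k\to\infty$ gives $W=0$.
\end{proof}

The equilibrium diffusion in \cite[Theorem 4.14]{BD3} is obtained
from closability by quoting the general theory of \cite{MR}. That
step is unchanged, and we do not repeat it.

\section{An example}\label{sec:4}

Let $X=\RR^d$. Let the cluster at $x$ consist of a Poisson number,
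with mean $1$, of independent Gaussian points with mean $x$ and
identity covariance. Let the centres form a homogeneous Poisson
process with a finite random intensity $\Lambda$. Then $h_x>0$ and
$\EE[\Xi(K)\mid\Lambda]=\Lambda\vol(K)<\infty$, so Theorem
\ref{th:QI} applies whatever the law of $\Lambda$. If
$\EE\Lambda=\infty$, the mean number of clusters meeting a ball is
infinite, and this case is excluded by the hypotheses of \cite{BD3}.

Here $b_{x,j}(\bar y)=x-y_j$, so the left-hand side of \eqref{eq:int}
is a constant multiple of $\vol(K)\,\EE\Lambda$. Thus Theorems
\ref{th:IBP} and \ref{th:IBP2} apply when $\EE\Lambda<\infty$.

\appendix
\section*{Appendix}

\section{Comparison with the original statements}\label{ap:1}

We check that Theorems \ref{th:QI}, \ref{th:IBP} and \ref{th:IBP2}
contain Theorems 4.5, 4.10 and 4.12 of \cite{BD3}, respectively. The
numbering is that of the arXiv version of September 2011.

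\paragraph{Hypotheses.}
In \cite[Section 4]{BD3} the clusters are finite and have densities
$h_x$, positive a.e.\ for Theorem 4.5. There is also a reference
measure $\theta$ on $X$ such that $\EE\sum_ig(\xi_i)<\infty$ for
every $\theta$-integrable $g\ge0$ \cite[Condition 3.4]{BD3}. Let
$\frakX_K$ be the set of clusters meeting a compact set $K$.

For quasi-invariance, \cite[Condition 3.5]{BD3} requires
$g(x)=\eta_x(\frakX_K)$ to be $\theta$-integrable. The mean number of
clusters meeting $K$ is then finite, which implies our Condition
\ref{c:lf}. For the IBP formulae, the hypotheses of
\cite[Lemma 3.7]{BD3} with $n=1$ and \cite[Condition 4.2]{BD3}
together require
\[
g(x)=\int_{\frakX_K}\sum_j\bigl(1+|b_{x,j}|\bigr)\,\rd\eta_x
\]
to be $\theta$-integrable. Since
$g(x)\ge\int M_K(x,\cdot)\,\rd\eta_x$, this implies \eqref{eq:int}.

The a.e.\ differentiability of $h_x$ mentioned in
\cite[Section 4.3.1]{BD3} has to be understood in the weak sense.
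Otherwise the IBP formula fails already for a single point
distributed uniformly on an interval. What is actually used there is
\eqref{eq:one-IBP}, and by Remark \ref{rm:general} our proof needs no
more. The same remark covers the push-forward kernels of
\cite[Theorem 4.8]{BD3}.

\paragraph{Conclusions.}
The measure $\hat\mu$ of \cite{BD3} is the law of
$\sum_i\delta_{(\xi_i,Y_i)}$, and the projection $\mathfrak q$ sends
this configuration to $\Xi$. The operator
$\mathcal I^*_{\mathfrak q}$ is characterised in
\cite[Corollary 4.4]{BD3} by the identity \eqref{eq:cond}, so it is
conditional expectation given $\Xi$. Therefore \eqref{eq:RN} is the
density $\mathcal I^*_{\mathfrak q}R^{\hat\varphi}_{\hat\mu}$ of
\cite[Theorem 4.5]{BD3}, where the Jacobian of $\bar\varphi$ is to be
evaluated at $\bar\varphi^{-1}(\bar y)$, in agreement with
\eqref{eq:rho}. Likewise, \eqref{eq:B} is the logarithmic derivative
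$\mathcal I^*_{\mathfrak q}B^{\hat v}_{\hat\mu}$ of
\cite[Theorem 4.10]{BD3}, and $B^V$ is the function appearing in
\cite[Theorem 4.12]{BD3}.

\end{document}
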